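# Ground-state properties of trapped bosons in three and two dimensions: approximants with proved error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider repulsive bosons in an isotropic harmonic trap, in the Gross-Pitaevskii theory at zero temperature. Elementary two-point approximants are given for the energy per particle and the chemical potential, and their errors are bounded rigorously at every coupling. The bounds are 0.05% and 0.45% in three dimensions, and 0.1% and 0.6% in two. We also prove that both magnitudes are analytic in a sector around the axis of physical couplings. From this we obtain a sequence of two-point approximants that converges uniformly, from the ideal gas to the Thomas-Fermi limit.

---

Condensates of alkali atoms [1] are usually dilute enough for the Gross-Pitaevskii (GP) theory to apply [2]. Their interactions, however, are often too strong for perturbation theory and too weak for the Thomas-Fermi (TF) approximation. Formulas that cover all couplings with a known error are therefore useful.

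In oscillator units and in dimension $d=3$ or $2$, the energy per particle $E$ is the minimum of

$$
\mathcal E[\psi]=\frac12\int d^dr\,\left\{|\nabla\psi|^2+r^2\psi^2+g\psi^4\right\},\qquad \int d^dr\,\psi^2=1. \tag{1}
$$

Here $g\ge0$, and $g=4\pi Na/a_{ho}$ in three dimensions. The positive minimizer is unique [3], and the chemical potential is $\mu=E+\frac g2\int\psi^4=d(gE)/dg$. We also use the TF radius $R$, defined by $g=4\pi R^5/15$ for $d=3$ and $g=\pi R^4/4$ for $d=2$. In three dimensions the two limits are [2,4,5]

$$
E\big|_{R\to0}=\frac32+\frac{R^5}{15\sqrt{2\pi}}+\dots,\qquad
E\big|_{R\to\infty}=\frac5{14}R^2+\frac5{2R^2}\ln(1.012\,R)+\dots \tag{2}
$$

Gonzalez and Perez [6] joined such series by two-point Padé approximants. From the differences between consecutive approximants they estimated errors of 1.2% for $d=3$ and 1.8% for $d=2$. Other interpolations use variational or semiclassical arguments [7], or self-similar roots, for which a maximal error of 0.8% in the mode energies is reported [8]. The extended TF formula of Muñoz Mateo and Delgado [9] agrees with numerical values of $\mu$ for $d=3$ to better than 0.5%. Finite elements give guaranteed energy bounds, one coupling at a time [10]. To our knowledge, no interpolation formula has a proved error of this size, and no sequence of two-point approximants has been proved to converge.

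We address both points. For the approximants $\tilde E,\tilde\mu$ defined in Eqs. (9) and (18), we shall show that, **for every $g\ge0$,**

$$
\begin{aligned}
d=3:&\quad |\tilde E-E|\le 5\times10^{-4}\,E, &|\tilde\mu-\mu|&\le4.5\times10^{-3}\,\mu,\\
d=2:&\quad |\tilde E-E|\le 10^{-3}\,E, &|\tilde\mu-\mu|&\le6\times10^{-3}\,\mu .
\end{aligned}\tag{3}
$$

We then construct a sequence whose maximal relative error tends to zero, Eq. (24). No numerical solution of the GP equation is used. The bounds (3) rest on concavity and on the elementary integrals in Tables I–IV, which are rounded in the safe direction.

We start by separating the size of the cloud from its shape. For a normalized $\psi$, let

$$
u=\frac2d\langle r^2\rangle,\qquad X=\frac4{d^2}\langle r^2\rangle\int|\nabla\psi|^2,\qquad Y=\frac{\langle r^2\rangle^{d/2}}{Y_{TF}}\int\psi^4 . \tag{4}
$$

The constant $Y_{TF}$ makes $Y=1$ for a TF profile. It equals $(3/7)^{3/2}\,15/(14\pi)$ for $d=3$ and $4/(9\pi)$ for $d=2$. Both $X$ and $Y$ are invariant under dilations.

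The uncertainty principle gives $X\ge1$. We also have $Y\ge1$. Indeed, if $\rho_0=(a-br^2)_+$ has the same norm and second moment as $\rho=\psi^2$, then

$$
\int(\rho^2-\rho_0^2)\ge2\int(\rho-\rho_0)\rho_0\ge2\int(\rho-\rho_0)(a-br^2)=0 .
$$

A Gaussian has $X=1$ and $Y=Y_0$, where $Y_0=\frac{49}{60}\sqrt{7/\pi}=1.219043$ for $d=3$ and $Y_0=9/8$ for $d=2$.

In these variables the functional reads

$$
\mathcal E=\frac d4\left(u+\frac{X+tY}u\right),\qquad t\,u^{d/2-1}=\kappa_dR^{d+2}, \tag{5}
$$

with $\kappa_3=\frac23(2/7)^{5/2}$ and $\kappa_2=1/9$. Therefore

$$
E=\frac d4\min_{u>0}\left(u+\frac{F(t)}u\right),\qquad F(t)=\inf_\psi\,(X+tY), \tag{6}
$$

where $t$ depends on $u$ through (5). As an infimum of straight lines, $F$ is concave. Moreover, $1+t\le F\le1+Y_0t$, and $F-t$ is nondecreasing.

The shape of the ground state minimizes $X+tY$ at its own value of $t$. Its $Y$ is thus the slope of a line that touches $F$ from above, and $1\le Y\le Y_0$. Writing $q=tY$, so that $t\le q\le F$, stationarity under dilations gives

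$$
u^2=F+\frac{d-2}2\,q,\qquad E=\frac d4\,\frac{u^2+F}u,\qquad \mu=E+\frac d4\,\frac qu. \tag{7}
$$

The problem is reduced to the single function $F$. We approximate it by

$$
\tilde F(t)=1+t+\sum_ib_i\ln(1+c_it),\qquad b_i,c_i>0, \tag{8}
$$

whose derivative is rational, as in the treatment of the logarithm in Ref. [6]. The approximants $\tilde E$ and $\tilde\mu$ follow from (5) and (7), with $F$ replaced by $\tilde F$ and $q$ by $\tilde q=t\tilde F'$.

In three dimensions we take

$$
\begin{gathered}
\tilde F=1+t+b_1\ln(1+1.52\,t)+b_2\ln(1+0.105\,t),\\
u^2=\tilde F+\tfrac12t\tilde F',\qquad t\sqrt u=\tfrac23\left(2R^2/7\right)^{5/2},\\
\tilde E=\tfrac34\left(u+\tilde F/u\right),\qquad \tilde\mu=3u-\tilde E .
\end{gathered}\tag{9}
$$

The amplitudes are fixed by $1.52\,b_1+0.105\,b_2=Y_0-1$ and $b_1+b_2=5/21$, which gives $b_1=0.137133$ and $b_2=0.100962$. These conditions reproduce the $R^5$ term and the coefficient of $R^{-2}\ln R$ in (2). The two $c_i$ were chosen to fit between the bounds below.

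Since $t\sqrt u$ increases with $t$, there is exactly one $t$ for each $R$, and it realizes the minimum in (6) for $\tilde F$. It may be found by iterating $t\to\kappa_3R^5/\sqrt u$, which contracts $\ln t$ by a factor of at least four.

The central estimate is

$$
|F(t)-\tilde F(t)|\le w(t)=\epsilon_d\left(2+\frac{d+2}2\,t\right)\quad\text{for all }t\ge0, \tag{10}
$$

with $\epsilon_3=5\times10^{-4}$ and $\epsilon_2=10^{-3}$.

For the upper half of (10), any trial function gives a line $X+tY\ge F(t)$. With $s=r^2$, we use two families, each up to normalization:

$$
\psi=P(s)\,e^{-s/2},\qquad\text{or}\qquad
\psi^2=\begin{cases}1+D-r^2,& r\le1,\\[2pt] D\left[1-\dfrac{r-1}{2D}\right]_+^4,& r\ge1.\end{cases} \tag{11}
$$

Here $P$ is a polynomial, often a truncated exponential $e_n(x)=\sum_{k\le n}x^k/k!$. In the first family the integrals (4) are finite sums of Gamma functions. In the second they are polynomials in $D$, except for the kinetic integral over $r\le1$. Without the angular factor, and with $b^2=1+D$, the latter is $b^3\operatorname{artanh}(1/b)-b^2-\frac13$ for $d=3$ and $\frac12[b^2\ln(b^2/D)-1]$ for $d=2$.

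Table I lists the lines. A line minus $\tilde F+w$ is convex, so it suffices to check its sign at $t=0$ and where consecutive lines cross. The table shows that it is negative at all these points. The last line has slope below $1+w'$, while $\tilde F'\ge1$, so the inequality persists up to $t=\infty$. Hence $F\le\tilde F+w$.

For the lower half we use the Riccati form of Barta's inequality [11]. Let $p(s)$ be bounded and Lipschitz. Expanding $\int|\nabla\psi+p\,\vec r\,\psi|^2\ge0$ and integrating by parts gives, for any number $\lambda$,

$$
\int\left(|\nabla\psi|^2+r^2\psi^2\right)\ge\lambda-\int v\,\psi^2,\qquad v=\lambda-s+sp^2-d\,p-2sp'. \tag{12}
$$

Suppose that $v\le0$ for $s>L$. For $s<L$ we use $g\psi^4-v\psi^2\ge-v^2/(4g)$, and obtain $2\mathcal E\ge\lambda-(4g)^{-1}\int_{r^2<L}v^2\,d^dr$ for all $\psi$ and $g>0$. Any shape can be dilated to a prescribed $u$, and $g$ can then be chosen to give a prescribed $t$. Equation (5) thus yields, for all $t,u>0$,

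$$
F(t)\ge\frac{2\lambda}d\,u-u^2-\frac{(d+2)\kappa_d}4\,\frac{J\,u^{2-d/2}}t,\qquad J=\int_0^Lv^2s^{d/2-1}ds . \tag{13}
$$

With $\sigma=s/L$ and $A=(\lambda-d)/2$, we choose

$$
p=\begin{cases}a_0+a_1\sigma+a_2\sigma^m+a_3\sigma^{m+1},& s\le L,\\ 1-A/(s+B),& s\ge L,\end{cases} \tag{14}
$$

where $B$ is fixed by continuity at $L$. For $s>L$ one finds

$$
v=A\,\frac{C(s+B)-(A-2)B}{(s+B)^2},\qquad C=2B+A+d-2 .
$$

The condition $v\le0$ therefore follows from $L+B>0$, $C\le0$ and $C(L+B)\le(A-2)B$. Every row of Tables II and IV satisfies these three inequalities. For $s<L$, $v$ is a polynomial, and $J$ is integrated term by term.

Table II lists the resulting bounds $F(t_j)\ge1+t_j+l_j$, to which we add $F(0)=1$. By concavity, $F$ lies above the chords joining these points. Beyond the last point it lies above the line of slope one. On each piece, $\tilde F-w$ minus the chord is concave, and its maximum is at a root $t_*$ of a quadratic equation. The table shows that every maximum is negative. This completes the proof of (10) for $d=3$.

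The energy bound follows at once. Inserting the optimal $u$ of $\tilde F$ into (6) gives

$$
E\le\tilde E\left[1+\frac{w}{u^2+\tilde F}\right]\le(1+\epsilon_d)\tilde E ,
$$

because $u^2+\tilde F\ge2+(d+2)t/2$. Inserting the exact $u$ gives $\tilde E\le(1+\epsilon_d)E$ in the same way. Hence $|\tilde E-E|\le\epsilon_dE$.

The chemical potential also involves the slope $Y$, which we control by an interpolation argument of Landau's type. Let $H=-\tilde F''(t)$ and $\tau=t+1/c_1$, where $c_1$ is the largest $c_i$. By concavity, $Y$ lies between the slopes of the chords of $F$ over $[t,t+\Delta]$ and $[t-\Delta,t]$. We use (10), the decrease of $-\tilde F''$, and the inequality $-\ln(1-x)-x\le x^2/[2(1-x)]$. This gives

$$
\tilde F'-Y\le\frac{H\Delta}2+\frac{2w}\Delta+w',\qquad
Y-\tilde F'\le\frac{H\Delta}{2(1-\Delta/\tau)}+\frac{2w}\Delta-w',
$$

the second for $\Delta\le t$.

Put $\Delta_0=2\sqrt{w/H}$. We choose $\Delta=\Delta_0$ in the first inequality and $1/\Delta=1/\Delta_0+1/\tau$ in the second. If the latter choice exceeds $t$, then $c_1t\tau<\Delta_0$. In that case we use instead $Y\le Y_0=\tilde F'(0)$, which gives $Y-\tilde F'\le Hc_1t\tau<2\sqrt{wH}$. In all cases,

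$$
|q-\tilde q|\le t\left[2\sqrt{wH}+\max\left(w',\ \frac{2w}\tau-w'\right)\right]. \tag{15}
$$

For $d=3$, Eq. (7) gives $\mu=\frac34(2F+\frac32q)/\sqrt G$, with $G=F+q/2$. Its logarithmic derivatives are

$$
a_q=\frac{4F+\frac32q}{(2F+\frac32q)(4F+2q)},\qquad a_F=\frac{2F+\frac12q}{(2F+\frac32q)(2F+q)} . \tag{16}
$$

At equal $t$, the exact and approximate couplings differ slightly, since $g\propto tG^{1/4}$. To compare $\mu$ and $\tilde\mu$ at equal $g$, we must therefore take the difference of $\ln\mu-\frac\theta4\ln G$ between $(F,q)$ and $(\tilde F,\tilde q)$. Here $\theta$ is a mean value of $d\ln\tilde\mu/d\ln g$.

We have $\theta\ge0$, because $\tilde\mu$ and $g$ both increase with $t$. We have $\theta\le1$, because $\tilde\mu=d(g\tilde E)/dg$ and $\tilde E(g)$ is positive and concave. Since $a_q\ge1/(8G)$ and $a_F\ge1/(4G)$, the term in $\theta$ can only reduce the magnitude of the two derivatives.

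Both points lie in the convex region $F\ge1+t$, $t\le q\le F$. There $a_q$ and $a_F$ decrease in each variable, so they are largest at $(1+t,t)$. With these largest values,

$$
\left|\ln\frac{\tilde\mu}\mu\right|\le2ta_q\sqrt{wH}+\left[ta_qw'\left(1+\frac{0.285}\tau\right)+wa_F\right]. \tag{17}
$$

The bracket is at most

$$
\epsilon_3\,\frac{4+17.2\,t+13.125\,t^2}{4+13t+10.5\,t^2}<6.4\times10^{-4}.
$$

The first term of (17) is $2\sqrt{\tau^2H}$ times $ta_q\sqrt w/\tau$. On the ranges $t\le2$, $2\le t\le10$ and $t\ge10$, the increasing function $\tau^2H$ is below $0.1426$, $0.1673$ and $5/21$, respectively. The second factor is below $0.00495$, $0.00464$ and $0.00272$. The first term is thus below $3.8\times10^{-3}$, and $|\ln(\tilde\mu/\mu)|<4.44\times10^{-3}$. This proves the first line of (3).

In two dimensions, $t=R^4/9$ does not depend on $u$, and $E^2=F$. One logarithm is enough, with $b_1=1/6$ and $c_1=3/4$:

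$$
\tilde E=\sqrt{1+\frac{R^4}9+\frac16\ln\left(1+\frac{R^4}{12}\right)},\qquad
\tilde\mu=\tilde E+\frac{R^4}{2\tilde E}\left(\frac19+\frac1{72+6R^4}\right). \tag{18}
$$

These expressions are exact to first order in $g$ and to leading order in the TF limit. Tables III and IV prove (10) by the same steps as before, and the energy bound follows.

Now $\mu=(2F+q)/(2\sqrt F)$, so that $a_q=1/(2F+q)$ and $a_F=(2F-q)/[2F(2F+q)]$. The maximum in (15) equals $w'$. Using $1+t\le F\le1+9t/8$ and $t\le q\le F$, we get

$$
\left|\ln\frac{\tilde\mu}\mu\right|\le\sqrt{\frac{4\epsilon_2}3}\,\frac{t\sqrt{1+t}}{(t+\frac43)(2+3t)}+\epsilon_2\,\frac{2+\frac{13}4t}{2+3t}. \tag{19}
$$

The inequality $\sqrt{1+t}\le(t+3.56)/3.2$ shows that the fraction in the first term is below $0.132$. The right side is therefore below $5.91\times10^{-3}$, which proves the second line of (3).

We now ask whether the two limiting series determine $E$ and $\mu$ to any accuracy. Let $\nu=2/(d+2)$. We first show that, in both dimensions and for some small $\alpha_1>0$, *$E$ and $\mu$ are holomorphic and $O(|1+g|^\nu)$ in the sector*

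$$
\Omega_{\alpha_1}=\{g:\ |\arg(g+\alpha_1)|<\pi\alpha_1\}. \tag{20}
$$

Near a finite $g\ge0$, this follows from the analytic implicit function theorem. We apply it to the GP equation and the constraint $\int\psi^2=1$, in the complexified space of functions with $\nabla\psi$ and $r\psi$ in $L^2$. The operator $-\frac12\Delta+\frac12r^2+g\psi^2-\mu$ is nonnegative, with kernel spanned by $\psi$. The linearized operator exceeds it by $2g\psi^2$, and so is positive on the complement of $\psi$. The linearized system is therefore injective, and being Fredholm of index zero it is invertible. The unique minimizer depends continuously on $g$, so it lies on the analytic branch obtained.

The difficulty is to keep a fixed angle as $g\to\infty$. With $\lambda=2\mu$ and $\zeta=\lambda^2$, a rescaling gives

$$
-\Delta\eta+\zeta\,(r^2-1+\eta^2)\,\eta=0,\qquad 2g=\lambda^{1+d/2}\int\eta^2 . \tag{21}
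$$

We use the following results of Gallo and Pelinovsky (Ref. [12], Theorem 1, Proposition 2.1 and Lemma 2.2). For large real $\zeta_0$ and $a=\zeta_0^{-1/6}$, the positive solution satisfies, uniformly in $r$,

$$
\eta_0=a\left[\Phi(y)+O(a^2)\right],\qquad y=(1-r^2)/a^2 .
$$

Here $\Phi$ is the Hastings-McLeod solution of $4\Phi''+y\Phi-\Phi^3=0$. It decays exponentially as $y\to-\infty$, has a differentiable expansion $\sqrt y+O(y^{-5/2})$ as $y\to\infty$, and obeys $\inf(3\Phi^2-y)>0$.

It follows that $Q=r^2-1+3\eta_0^2\ge c\,a^2(1+|y|)$, and that

$$
a^2\le CQ,\qquad a\eta_0\le CQ,\qquad |(r^2-1+\eta_0^2)\eta_0|\le CaQ . \tag{22}
$$

From here on, $c$ and $C$ denote positive constants independent of $\zeta_0$.

For complex $\zeta$ with $|\zeta/\zeta_0-1|<\delta$, we put $\eta=\eta_0+\chi$. Equation (21) becomes

$$
(-\Delta+\zeta Q)\chi=-(\zeta-\zeta_0)(r^2-1+\eta_0^2)\eta_0-\zeta(3\eta_0\chi^2+\chi^3).
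$$

If ${\rm Re}\,\zeta\ge|\zeta|/2$ and $b$ is bounded, the linear equation $(-\Delta+\zeta Q)\chi=\zeta Qb$ has a unique bounded solution, and $\|\chi\|_\infty\le2\|b\|_\infty$. To see this, solve the Dirichlet problem in a ball. At a maximum of $|\chi|^2$, the condition $\Delta|\chi|^2\le0$ gives ${\rm Re}\,\zeta\,|\chi|\le|\zeta||b|$. Then let the radius grow. Uniqueness holds because a homogeneous solution satisfies $\Delta|\chi|^2\ge|\zeta|Q|\chi|^2$, and so vanishes if it is bounded.

By (22), the associated nonlinear map sends the ball $\|\chi\|_\infty\le\vartheta a$ into the ball of radius $C(\delta+\vartheta^2+\vartheta^3)a$. Its Lipschitz constant is at most $C(\vartheta+\vartheta^2)$. Choosing first $\vartheta$ and then $\delta$ small, *independently of $\zeta_0$*, we obtain a contraction. The fixed point is holomorphic in $\zeta$.

For $r\ge2$ we have $\Delta|\eta|^2\ge|\eta|^2$, and comparison with $e^{-r}$ gives $|\eta|^2\le Ca^2e^{-r}$. Hence $\int\eta^2$ is holomorphic and equals $\int(1-r^2)_++O(a)$.

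For real $\zeta$ in the disc, the positive solution differs from $\eta_0$ by $O((\delta+a^2)a)$, because $\Phi-2y\Phi'$ is bounded. It therefore coincides with the fixed point. The functions $\int\eta^2$ built on different discs thus agree where the discs overlap, and they cover a sector at large $|\zeta|$.

In that sector, $\ln g=(1+d/2)\ln\lambda+{\rm const}+O(|\lambda|^{-1/3})$. By Cauchy's estimate, $d\ln g/d\ln\lambda$ tends to $1+d/2$ in a narrower sector, where the relation can be inverted. We obtain a holomorphic $\mu=\frac12R^2[1+O(|g|^{-\nu/3})]$. Together with the result at finite $g$, this proves the claim for $\mu$. For $E$ it follows from $E(g)=\int_0^1\mu(xg)\,dx$.

Let $f$ be either $E$ or $\mu$. Let $S(g)$ be a finite sum of terms ${\rm const}\,(1+g)^\gamma\ln^k(1+g)$ that reproduces the TF expansion of $f$ up to $O(g^{\nu-\beta})$, with $\beta>0$. The leading term alone allows $\beta=\nu/3$, and the boundary-layer terms [4,5] raise $\beta$. As in the order-dependent mapping method [13], we change variables:

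$$
z=1-\left(1+\frac g\alpha\right)^{-1/\alpha},\qquad
\varphi=\frac{f-S}{(1+g)^\nu}=\sum_{k\ge0}\varphi_kz^k .
$$

The coefficients $\varphi_0,\dots,\varphi_K$ require only $S$ and perturbation theory through order $K$. We define

$$
f_K=S+(1+g)^\nu\sum_{k=0}^K\varphi_k\left(z^k-z^{K+1}\right). \tag{23}
$$

This is a two-point approximant, since $f_K-f=O(g^{K+1})$ at the origin and $f_K-S=O(g^{\nu-1/\alpha})$ at infinity. We claim that, for all $0<\alpha\le\alpha_1/2$ and $K\ge1$,

$$
\sup_{g\ge0}\left|\frac{f_K}f-1\right|\le C\,\alpha^{-1-\beta/2}\,K^{-\alpha\beta/2}, \tag{24}
$$

with $C$ independent of $\alpha$ and $K$. In particular, the choice $\alpha=1/\ln\ln K$ gives uniform convergence without any knowledge of $\alpha_1$.

To prove (24), note that $\varphi$ is bounded in $\Omega_{\alpha_1}$ and is $O(g^{-\beta})$ on the positive axis. The Phragmén-Lindelöf principle gives $|\varphi|\le C|g+\alpha_1|^{-\beta/2}$ in the sector of half the opening.

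The disc $|z|<2$, slit along $[1,2)$, is mapped into that sector by $g+\alpha=\alpha(1-z)^{-\alpha}$. On it, therefore, $|\varphi|\le C\alpha^{-\beta/2}|1-z|^{\alpha\beta/2}$. Taking Cauchy's integral along the circle and the slit, as in Ref. [14], we find

$$
|\varphi_k|\le C\alpha^{-\beta/2}\left[2^{-k}+\int_1^2\frac{(x-1)^{\alpha\beta/2}}{x^{k+1}}\,dx\right]\le C'\alpha^{-\beta/2}\,k^{-1-\alpha\beta/2}.
$$

The series thus converges absolutely on $0\le z\le1$, and its sum at $z=1$ is zero. It follows that

$$
|f_K-f|\le2(1+g)^\nu\sum_{k>K}|\varphi_k| .
$$

Since $f\ge c(1+g)^\nu$ on the positive axis, Eq. (24) follows.

In conclusion, Eqs. (9) and (18) give the GP energy with proved errors of 0.05% and 0.1%. These are 24 and 18 times smaller than the errors estimated in Ref. [6]. For the chemical potential in three dimensions, our 0.45% is only slightly below the figure found numerically in Ref. [9], but it is guaranteed at every coupling.

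The sequence (23) reaches any prescribed accuracy for both magnitudes, using only the two limiting expansions. We have not evaluated $\alpha_1$ or the constant in (24), so that estimate establishes convergence without giving an error bar at a specified order. Where an error bar is needed, Eqs. (9) and (18) should be used.

---

**Table I.** Upper bounds in 3D. Each row gives $P(s)$ or $D$ in (11), and upper bounds on $X-1$ and $Y-1$. The resulting line crosses the preceding one at $t_\times$. The last column bounds $({\rm line}-\tilde F)/w$ there, and must be below 1.

| Trial function | $X-1$ | $Y-1$ | $t_\times$ | Ratio |
|---|---|---|---|---|
| $1$ | 0 | 0.21905 | | |
| $1+0.175s$ | 0.00350 | 0.17561 | 0.0806 | 0.88 |
| $1+0.29s$ | 0.01482 | 0.13635 | 0.288 | 0.95 |
| $1+0.358s+0.043s^2$ | 0.03283 | 0.10596 | 0.593 | 0.84 |
| $1+0.39s+0.066s^2$ | 0.05389 | 0.08429 | 0.972 | 0.73 |
| $1+0.409s+0.078s^2+0.008s^3$ | 0.07474 | 0.06949 | 1.409 | 0.64 |
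| $1+0.418s+0.087s^2+0.0096s^3$ | 0.09355 | 0.05928 | 1.842 | 0.56 |
| $e_3(0.425s)$ | 0.1145 | 0.05040 | 2.359 | 0.57 |
| $e_4(0.44s)$ | 0.1601 | 0.03642 | 3.262 | 0.88 |
| $e_5(0.455s)$ | 0.2191 | 0.02509 | 5.207 | 0.77 |
| $e_6(0.46s)$ | 0.2572 | 0.01995 | 7.412 | 0.32 |
| $D=0.24$ | 0.3600 | 0.01191 | 12.79 | 0.75 |
| $D=0.16$ | 0.5527 | 0.00435 | 25.49 | 0.83 |
| $D=0.09$ | 0.8753 | 0.00094 | 94.6 | 0.35 |

**Table II.** Lower bounds in 3D. The parameters in (14) are exact decimals, and $J$ is rounded up. Equation (13) at $(t_j,u)$ gives $F(t_j)\ge1+t_j+l_j$. The last column bounds $(\tilde F-{\rm chord})/w$ at $t_*$, for the chord ending at $t_j$, and must be below 1. The final row refers to the half-line beyond the last point.

| $\lambda$ | $L$ | $m$ | $a_0,\ a_1,\ a_2,\ a_3$ | $J$ | $t_j$ | $u$ | $l_j$ | $t_*$ | Ratio |
|---|---|---|---|---|---|---|---|---|---|
| 3.55 | 6 | 2 | 0.742, 0.492, −0.416, 0.1307 | 0.85545 | 0.168 | 1.140 | 0.03270 | 0.082 | 0.93 |
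| 4.15 | 6.5 | 2 | 0.526, 0.844, −0.669, 0.1983 | 4.2244 | 0.392 | 1.297 | 0.06788 | 0.269 | 0.95 |
| 4.9 | 7.2 | 2 | 0.340, 1.059, −0.747, 0.1953 | 13.2847 | 0.73 | 1.497 | 0.10955 | 0.54 | 0.98 |
| 5.9 | 8.3 | 2 | 0.194, 1.104, −0.611, 0.108 | 36.735 | 1.28 | 1.770 | 0.16072 | 0.96 | 0.98 |
| 7.2 | 9.7 | 2 | 0.108, 0.909, −0.181, −0.094 | 93.893 | 2.17 | 2.130 | 0.22088 | 1.64 | 0.83 |
| 9 | 11.6 | 2 | 0.088, 0.441, 0.583, −0.4282 | 242.85 | 3.71 | 2.632 | 0.2930 | 2.78 | 0.72 |
| 12 | 14.8 | 2 | 0.130, −0.313, 1.688, −0.889 | 757.42 | 7.09 | 3.480 | 0.3930 | 5.08 | 0.91 |
| 16.5 | 19.5 | 3 | 0.079, −0.033, 1.508, −1.0075 | 2504.7 | 14 | 4.754 | 0.5092 | 10.0 | 0.93 |
| 24 | 27.3 | 5 | 0.034, 0.095, 1.690, −1.3443 | 9783.1 | 30.5 | 6.893 | 0.6528 | 20.2 | 0.99 |
| 41 | 45 | 8 | 0.012, 0.083, 2.270, −1.9729 | 65883 | 90.5 | 11.737 | 0.8657 | 45.6 | 0.94 |
| | | | | | $\infty$ | | | 186 | 0.92 |

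**Table III.** Upper bounds in 2D, with the conventions of Table I.

| Trial function | $X-1$ | $Y-1$ | $t_\times$ | Ratio |
|---|---|---|---|---|
| $1$ | 0 | 0.125 | | |
| $1+s/5$ | 0.00585 | 0.09477 | 0.194 | 0.68 |
| $1+s/3$ | 0.02769 | 0.06650 | 0.773 | 0.82 |
| $e_2(0.375s)$ | 0.06494 | 0.04491 | 1.725 | 0.75 |
| $e_3(0.41s)$ | 0.1139 | 0.03020 | 3.328 | 0.68 |
| $e_4(0.44s)$ | 0.1900 | 0.01790 | 6.187 | 0.87 |
| $e_6(0.455s)$ | 0.2705 | 0.01101 | 11.68 | 0.77 |
| $D=0.24$ | 0.4010 | 0.00560 | 24.12 | 0.89 |
| $D=0.15$ | 0.6292 | 0.00171 | 58.7 | 0.80 |

**Table IV.** Lower bounds in 2D, with the conventions of Table II.

| $\lambda$ | $L$ | $m$ | $a_0,\ a_1,\ a_2,\ a_3$ | $J$ | $t_j$ | $u$ | $l_j$ | $t_*$ | Ratio |
|---|---|---|---|---|---|---|---|---|---|
| 2.9 | 5.5 | 2 | 0.649, 0.586, −0.457, 0.1366 | 1.8372 | 0.48 | 1.237 | 0.05106 | 0.20 | 0.85 |
| 4 | 6.6 | 2 | 0.381, 0.901, −0.588, 0.142 | 10.449 | 1.3 | 1.553 | 0.11324 | 0.81 | 0.84 |
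| 5.7 | 8.3 | 2 | 0.187, 0.841, −0.232, −0.0469 | 43.306 | 3.1 | 2.074 | 0.20108 | 1.95 | 0.89 |
| 9 | 11.7 | 2 | 0.120, 0.139, 0.953, −0.5692 | 208.57 | 8.44 | 3.127 | 0.3387 | 4.67 | 0.83 |
| 16.5 | 19.5 | 3 | 0.078, −0.030, 1.360, −0.8879 | 1422 | 29.6 | 5.581 | 0.5484 | 12.7 | 0.42 |
| | | | | | $\infty$ | | | 82 | 0.85 |

---

[1] M. H. Anderson *et al.*, Science **269**, 198 (1995).

[2] F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[3] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000); Commun. Math. Phys. **224**, 17 (2001).

[4] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996); A. L. Fetter and D. L. Feder, cond-mat/9704173.

[5] C. Gallo, arXiv:1205.2975.

[6] A. Gonzalez and A. Perez, cond-mat/9802023.

[7] A. L. Fetter, J. Low Temp. Phys. **106**, 643 (1997); P. Schuck and X. Viñas, Phys. Rev. A **61**, 043603 (2000).

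[8] V. I. Yukalov, E. P. Yukalova and V. S. Bagnato, cond-mat/0211104; see also cond-mat/0211318.

[9] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **74**, 065602 (2006).

[10] M. Hauck and Y. Liang, arXiv:2506.19944, and references therein.

[11] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[12] C. Gallo and D. Pelinovsky, arXiv:0911.3913.

[13] R. Seznec and J. Zinn-Justin, J. Math. Phys. **20**, 1398 (1979).

[14] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
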